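# Critical parking in four and more dimensions: The longtime behavior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the parking process on $\mathbb Z^d$ at critical density, that is, the reaction $A+B\to\emptyset$ with immobile $B$ particles. For $d\ge5$, we show that the density of cars is asymptotic to $G/t$, where $G$ is the Green function at the origin. For $d=4$ and the standard initial law, the density is still of order $1/t$, but its logarithmically averaged amplitude exceeds $G$. We compute this amplitude for all bounded initial laws and find a freezing transition in the initial variance.

## 1. Introduction and main results

### 1.1. Background and motivation

Damron, Gravner, Junge, Lyu and Sivakoff [6] studied a particle system in which cars drive at random until they find a place to park. We use the following version. Every site $x\in\mathbb Z^d$ carries one spot and $N(x)$ cars, where the $N(x)$ are independent, identically distributed and bounded, with
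$$
\mathbf E[N(0)]=1,\qquad \sigma^2:=\mathbf{Var}[N(0)]>0. \tag{1.1}
$$
The cars follow independent simple random walks, either in discrete time or in continuous time at rate one. A car is *active* until it is at a free spot, possibly at time $0$, and then parks there forever. Ties are broken by independent uniform labels. The *standard law* gives probability $1/2$ to each of the values $0$ and $2$. It leaves one car or one free spot at each site, and has $\sigma^2=1$. In continuous time, the process is also called the particle–hole model [4].

Let $\tau(y)$ be the time at which the spot at $y$ is filled, and put
$$
\rho(t):=\mathbf P[\tau(0)>t],\qquad \lambda(t):=\mathbf E[\tau(0)\wedge t]. \tag{1.2}
$$
By (1.1) and mass transport, $\rho(t)$ is also the expected number of active cars per site. Hence $\lambda(t)$ is the expected time that active cars spend at the origin before time $t$.

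Cars and free spots are two types that annihilate on contact. For two types that jump at the *same* rate, Bramson and Lebowitz [3] proved that the density has order $t^{-d/4}$ for $d\le4$ and order $1/t$ for $d\ge4$. These rates are conjectured to persist when one type does not move; see the discussion in [9]. Cabezas, Rolla and Sidoravicius [5] proved $\rho(t)\ge c/t$ in continuous time. Upper bounds on $\lambda$ were found on $\mathbb Z$ in [9, 12], and on a directed tree in [9]. Recently, Bou-Rabee and Panagiotis [2] determined the order of $\lambda$ in every dimension by a comparison with the divisible sandpile.

A heuristic also predicts a constant. An isolated spot in a uniform cloud of cars of density $\rho$ is filled at rate $\gamma\rho$, where $\gamma$ is the escape probability of the walk. This suggests $\rho'=-\gamma\rho^2$ and $\rho(t)\sim1/(\gamma t)$. However, free spots may form clusters that shield their members, and since spots do not move, diffusion does not break these clusters up.

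We prove the conjectured rate $1/t$ for the standard law in all dimensions $d\ge4$. The heuristic constant turns out to be correct for $d\ge5$ and incorrect for $d=4$.

### 1.2. Results

We first quote the closest earlier result. It is not used in the proofs.

**Theorem 0** ([2]). *For the standard law in discrete time, $\lambda(t)$ has order $t^{(4-d)/4}$ if $d\le3$ and order $\log t$ if $d\ge4$.*

For $d\ge4$, monotonicity turns this statement only into $\rho(t)\le C(\log t)/t$.

From now on, let $d\ge4$. Let $G(y)$ be the Green function of simple random walk, and write $G:=G(0)=1/\gamma$. Define
$$
\kappa:=\frac{2\sigma^2}{\pi^2G^2}\quad\text{if }d=4,\qquad \kappa:=0\quad\text{if }d\ge5. \tag{1.3}
$$
Both theorems hold in discrete and in continuous time.

**Theorem 1.** *Assume that $\kappa<1$. Then there are constants $0<c<C<\infty$ such that*
$$
\frac ct\le\rho(t)\le\frac Ct\quad\text{and}\quad |\lambda(t)-G(1+\kappa)\log t|\le C\qquad\text{for all }t\ge1. \tag{1.4}
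$$
*If $d\ge5$, then moreover $\lim_{t\to\infty}t\rho(t)=G$.*

**Theorem 2.** *Assume that $d=4$ and $\kappa\ge1$. Then*
$$
\lim_{t\to\infty}\frac{\lambda(t)}{\log t}=2G\sqrt\kappa=\frac{2\sqrt2\,\sigma}{\pi}.
$$

**Remark 3.** (i) For $d=4$, we have $G\approx1.239$. The standard law has $\kappa\approx0.132$, so Theorem 1 applies, with $G(1+\kappa)\approx1.403$. Theorem 2 applies when $\sigma^2\ge\pi^2G^2/2\approx7.58$, for example when $N(0)\in\{0,9\}$.

(ii) In both theorems, the constant equals $G\min_{0<\beta\le1}(1/\beta+\beta\kappa)$. This is the form of the freezing transition of Derrida and Spohn [7]. In the frozen regime, the escape probability drops out of the answer.

(iii) For $d=4$, we do not prove that $t\rho(t)$ itself converges. For $\kappa\ge1$, our pointwise upper bound is only $C(\log t)/t$.

The method resembles the proof of noncoexistence for infinite rate mutually catalytic branching by Klenke and Mytnik [10, Section 3]. They propagate the product of the two types along the heat flow, using that the martingale parts are orthogonal and that the types never share a site. The unknown amount of interaction then appears on both sides of an inequality, linked by the Green function, and one can solve for it.

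Here the survival of a spot is a rare event, so we need a multiplicative argument. We multiply one martingale for each car, chosen so that the product vanishes when a car reaches the spot at the origin. This gives an exact formula (Lemma 2.4), which for $\kappa<1$ leads to the closed relation
$$
\rho(t)\asymp t^\kappa e^{-\lambda(t)/G}.
$$
The main difficulty is to control the free spots close to the origin. For $\kappa>1$, the expectation in the formula is dominated by exceptional initial states, and it has to be truncated.

Martingales built from discrete harmonic functions were used for internal aggregation in [8]. The tracer of Section 2.2 comes from [3, 5], and the concentration argument is the entropy method of [1].

### 1.3. Organization of the paper

Section 2 develops the product formula, derives bounds on $\rho$ in terms of $\lambda$, and ends with the proof of Theorem 1. Section 3 treats the frozen regime.

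## 2. Decay of the density, proof of Theorem 1

Sections 2.1 and 2.2 collect estimates for a single walk and for the effect of a single car. Section 2.3 contains the product formula, and Sections 2.4 and 2.5 estimate it from both sides. Up to that point, $\kappa$ is arbitrary.

Throughout, $t$ is large. In discrete time, time arguments are rounded down and "rate" means probability per step. Constants $c,C$ may depend on $d$, on the law of $N(0)$ and on the fixed parameters $\beta,\varepsilon$ below.

### 2.1. Random walk avoiding a point

Let $X$ be simple random walk, with kernel $p_t$, and let $T$ be its hitting time of $0$. We use the standard estimates (see [11])
$$
p_t(y)\le Ct^{-d/2}e^{-c|y|/\sqrt t}\quad(t\ge1),\qquad G(y)=a_d|y|^{2-d}+O(|y|^{-d}),\quad a_4=\frac2{\pi^2}. \tag{2.1}
$$
Put $\varphi_t(y):=\mathbf P_y[T\le t]$ and $\varphi(y):=\mathbf P_y[T<\infty]=G(y)/G$. For $y\ne0$, we have $\varphi(y)\le1-\gamma$. Define
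$$
w_t(y):=-\log(1-\varphi_t(y))\quad\text{for }y\ne0,\qquad w_t(0):=0.
$$
Thus $w_0=0$, and $w_t=\varphi_t+O(\varphi_t^2)$ away from the origin.

**Lemma 2.1.** (i) *We have $\varphi_t(y)\le C(1+|y|)^{2-d}e^{-c|y|/\sqrt t}$ and $\sum_y\varphi_t(y)\le1+t$.*

(ii) *We have $\sum_yw_t(y)^3\le C$ and, for $1\le a\le b$,*
$$
\frac{\sigma^2}2\sum_yw_t(y)^2=\kappa\log t+O(1),\qquad \frac{\sigma^2}2\sum_{a<|y|\le b}w_t(y)^2\le\kappa\log\frac{b^2}{a^2}+C.
$$

(iii) *Let $\varepsilon t\le s\le s'\le t$, and let $f$ be either $\varphi_{s'}-\varphi_s$ or $w_{s'}-w_s$. Then*
$$
0\le f(y)\le C(s'-s)t^{-d/2}e^{-c|y|/\sqrt t},\qquad \sum_yf(y)=(s'-s)\bigl(\gamma+O(1/t)\bigr).
$$

(iv) *For neighbors $y,y'$, we have $|\varphi_t(y)-\varphi_t(y')|\le Cg(y)$, where*
$$
g(y):=(1+|y|)^{-3}+t^{-3/2}.
$$

*Proof.* (i) The walk must first enter the ball of radius $|y|/2$ by time $t$. This has probability at most $Ce^{-c|y|/\sqrt t}$. Now apply the strong Markov property and (2.1). The sum is the expected size of the range of the walk.

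(ii) The bound on the cubes and the case $d\ge5$ follow from (i). For $d=4$, (2.1) gives
$$
\sum_{a<|y|\le b}\varphi(y)^2=\frac{8}{\pi^2G^2}\log\frac ba+O(1).
$$
This proves the inequality. For the equality, use $0\le\varphi-\varphi_t\le C/t$ when $|y|\le\sqrt t$, and use (i) when $|y|>\sqrt t$.

(iii) To hit $0$ at time $v$, the walk must be at a neighbor of $0$ just before. So (2.1) gives the pointwise bound for $\varphi_{s'}-\varphi_s$. By time reversal, the rate at which the expected range grows at time $v$ is a no-return probability, and it equals $\gamma+O(v^{1-d/2})$. This gives the sum. Passing from $\varphi$ to $w$ multiplies the increment at $y$ by $1+O(\varphi_t(y))$. By (i), this changes the sum by $O((s'-s)t^{1-d/2})$.

(iv) The Markov property gives
$$
\varphi_t(y)=\varphi(y)-\mathbf E_y[\varphi(X_t)]+\mathbf E_y[\varphi(X_t);T\le t].
$$
By (2.1), the gradient of the first term is $O((1+|y|)^{-3})$. Hence that of the second term is $O(t^{-3/2})$. For the third term, use $\mathbf E_0[\varphi(X_v)]\le C/(1+v)$ and distinguish $T\le t/2$ from $T>t/2$. By (iii), this term is at most $C\varphi(y)/t+Ct^{-2}\log t\le Cg(y)$. ∎

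A *free* path is a simple random walk. A *conditioned* path is a simple random walk conditioned on $\{T>t\}$. The latter is the Markov process obtained by the Doob transform with $1-\varphi_{t-s}(y)$. By Lemma 2.1(iv), up to time $t/2$ it jumps from $y$ to each neighbor at rate
$$
\frac1{2d}\bigl(1+O(g(y))\bigr). \tag{2.2}
$$

### 2.2. The effect of one car

Consider first finitely many cars with independent paths $X_i$, all free or all conditioned. Let $\zeta_i$ be the minimum of $t$ and the parking time of car $i$. Let $\mathcal G$ be generated by the starting points, the labels and the paths stopped at the times $\zeta_i$.

Given $\mathcal G$, the remaining pieces of the paths are independent walks of the same kind, started from $(\zeta_i,X_i(\zeta_i))$. Indeed, replace these pieces by fresh ones in the order of the $\zeta_i$. This does not affect the evolution, and by the strong Markov property it preserves the joint law of the paths.

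We will also use systems in which some cars are scheduled for deletion. A deletion has no effect on a car that has already parked.

**Lemma 2.2.** (i) *Add one car, or cancel the deletion of a car that is active when the deletion is due. At every later time, the new system differs from the old one either by one additional active car or by one missing free spot. We call the position $Y_s$ of this difference the tracer.*

(ii) *Assume that there are no deletions and that the car is added at $x$, with an independent path. Let $1\le s\le t$ for free paths, and $1\le s\le t/2$ for conditioned paths. Then, with $\mathcal G$ referring to the old system,*
$$
\mathbf P\Bigl[\min_{v\le s}|Y_v|\le|x|/2\Bigm|\mathcal G\Bigr]\le Ce^{-c|x|/\sqrt s}. \tag{2.3}
$$

*Proof.* (i) If the additional car arrives alone at a free spot, that spot becomes the difference. If it arrives together with other cars, the spot is filled in both systems, and the new system keeps one more active car at that site. If the difference is a spot, it stays in place until some car parks there in the old system. That car then becomes the additional car.

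(ii) The additional car is never active in the old system, so the tracer uses only pieces of paths that $\mathcal G$ has not revealed. Given $\mathcal G$, it therefore either rests or moves as a free or conditioned walk. We may assume $|x|\ge C\sqrt s$. By (2.2), the drift accumulated up to time $s$ while $|Y|>|x|/2$ is bounded by a constant. The martingale part has bounded jumps and predictable quadratic variation at most $Cs$. The exponential martingale inequality gives (2.3). ∎

In particular, adding cars decreases every $\tau(y)$ and increases the set of active cars. The infinite system is the monotone limit obtained by adding the cars site by site. By (2.3) and the Borel–Cantelli lemma, its evolution in a bounded region up to time $s$ is altered only finitely often along the way. We prove the next two lemmas for cars starting in a finite box. They pass to the limit by monotone or bounded convergence and Fatou's lemma.

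**Lemma 2.3.** *Assume that the numbers of cars at different sites are independent and uniformly bounded, and let $s$ be as in Lemma 2.2(ii). Let $F$ be a function of the evolution up to time $s$ that is monotone under the addition of cars. Assume that adding one car changes $F$ by at most*
$$
\alpha\max_{v\le s}e^{-c|Y_v|/\sqrt t}.
$$
*Then*
$$
\log\mathbf E\bigl[e^{\theta(F-\mathbf E[F])}\bigr]\le C\theta^2\alpha^2t^{d/2}\qquad\text{for }|\theta|\le1/\alpha.
$$

*Proof.* We may assume that $F$ is increasing. Obtain $F^x$ by resampling the number, labels and paths of the cars starting at $x$. Write $\operatorname{Ent}(V)=\mathbf E[V\log V]-\mathbf E[V]\log\mathbf E[V]$. Tensorization of entropy [1, Chapter 4], the bound $\operatorname{Ent}(V)\le\mathbf{Cov}[V,\log V]$ and symmetry give
$$
\operatorname{Ent}(e^{\theta F})\le\sum_x\mathbf E\bigl[\theta(F^x-F)(e^{\theta F^x}-e^{\theta F});\,F^x>F\bigr].
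$$
Let $D_x$ be the increase of $F$ when the resampled cars are added and the original cars are kept. Then $F^x-F\le D_x\le C\alpha$. Hence the term at $x$ is at most $C\theta^2\mathbf E[e^{\theta F}D_x^2]$.

Add the new cars one at a time. Each addition enlarges $\mathcal G$, because parking times only increase. So (2.3) yields
$$
\mathbf E[D_x^2\mid\mathcal G]\le C\alpha^2e^{-c|x|/\sqrt t}.
$$
Since $F$ is $\mathcal G$-measurable, we obtain
$$
\operatorname{Ent}(e^{\theta F})\le C\theta^2\alpha^2t^{d/2}\,\mathbf E[e^{\theta F}].
$$
This says that the derivative of $\theta^{-1}\log\mathbf E[e^{\theta F}]$ is at most $C\alpha^2t^{d/2}$. Integrate from $0$ to $\theta$. ∎

### 2.3. The product formula

For $s\le t$, define
$$
H:=\sum_yw_t(y)(N(y)-1),\qquad S(s):=\sum_y\bigl[w_t(y)-w_{t-(\tau(y)\wedge s)}(y)\bigr].
$$
Both are bounded for fixed $t$, and $S(s)$ is nondecreasing in $s$. Let $p:=\mathbf P[N(0)=0]$, which is positive by (1.1).

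For $\beta\in(0,1]$, let $\mathbf Q_\beta$ be the law of the following auxiliary system. There is no car at $0$. The other $N(y)$ are independent, with their laws tilted by the factors $e^{-\beta w_t(y)N(y)}$. All paths are conditioned. We also write $\mathbf Q_\beta$ for expectations.

Put $Z_\beta:=\mathbf E[e^{-\beta H}]$. Taylor expansion and Lemma 2.1(ii) give
$$
\log Z_\beta=\beta^2\kappa\log t+O(1),\qquad \mathbf Q_\beta[H]=-2\beta\kappa\log t+O(1),\qquad \mathbf{Var}_{\mathbf Q_\beta}[H]\le C\log t. \tag{2.4}
$$

**Lemma 2.4.** *We have*
$$
\mathbf E\bigl[e^{H+S(t)};\,\tau(0)>t\bigm|N\bigr]=\mathbf 1_{\{N(0)=0\}} \tag{2.5}
$$
*and*
$$
\rho(t)=pZ_\beta\,\mathbf Q_\beta\bigl[e^{-(1-\beta)H-S(t)}\bigr]. \tag{2.6}
$$

*Proof.* If $N(0)>0$, then $\tau(0)=0$. So fix $N$ with $N(0)=0$. Let $T_i$ be the hitting time of $0$ by $X_i$. For free paths,
$$
L_i(s):=\bigl(1-\varphi_{t-s}(X_i(s))\bigr)\mathbf 1_{\{T_i>s\}},\qquad s\le t,
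$$
are independent martingales. The law of the conditioned paths has density $\prod_iL_i(t)/L_i(0)$. On $\mathcal G$, it therefore has density $\prod_iL_i(\zeta_i)/L_i(0)$.

This product vanishes exactly when an active car reaches $0$ by time $t$, that is, when $\tau(0)\le t$. Otherwise, the car that fills the spot $y$ contributes $e^{-w_{t-\tau(y)}(y)}$ to the numerator, and a car that is still active at time $t$ contributes $1$. Since $w_0=0$, the density equals
$$
\mathbf 1_{\{\tau(0)>t\}}\exp\Bigl(\sum_yN(y)w_t(y)-\sum_yw_{t-(\tau(y)\wedge t)}(y)\Bigr)=\mathbf 1_{\{\tau(0)>t\}}e^{H+S(t)}.
$$
Its expectation is one, which is (2.5). It also follows that $\mathbf P[\tau(0)>t\mid N]$ is the expectation of $e^{-H-S(t)}$ for conditioned paths. Averaging over $N$ gives (2.6). ∎

### 2.4. The upper bound

Under $\mathbf P$ and $\mathbf Q_\beta$, the laws of the data at $y$ (number, labels and paths of the cars) have total variation distance at most $C\varphi_t(y)$. By Lemma 2.1(i), the two systems can be coupled so that
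$$
\text{they differ by the addition and removal of at most }Ct\text{ cars in expectation.} \tag{2.7}
$$

**Lemma 2.5.** *Consider either $\mathbf P$ with $s=(1-\varepsilon)t$, or $\mathbf Q_\beta$ with $s=t/2$. For $|\theta|\le ct$, the expectation of $e^{\theta(S(s)-\gamma\lambda(s))}$ is at most $e^{C(1+\theta^2)}$.*

*Proof.* Under $\mathbf P$, each $\tau(y)$ has the law of $\tau(0)$. Hence Lemma 2.1(iii) gives
$$
\mathbf E[S(s)]=\lambda(s)\bigl(\gamma+O(1/t)\bigr)=\gamma\lambda(s)+O(1).
$$
Now add a car. If this lowers $\tau(y)$ from $b$ to $a$, then the tracer is the spot $y$ during $[a,b)$. These intervals are disjoint for different $y$. By Lemma 2.1(iii), $S(s)$ decreases by at most
$$
Ct^{1-d/2}\max_{v\le s}e^{-c|Y_v|/\sqrt t}.
$$
By (2.7), the means of $S(t/2)$ under the two laws differ by at most $Ct^{2-d/2}\le C$. Finally, Lemma 2.3 applies with $\alpha=Ct^{1-d/2}$, and $\alpha^2t^{d/2}\le C$. ∎

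Write $m(t):=t\rho(t)$.

**Proposition 2.6.** *We have*
$$
\rho(t)\le Ct^\kappa e^{-\gamma\lambda(t/2)}. \tag{2.8}
$$
*In particular,*
$$
m(t)\le C\log t\quad\text{and}\quad\lambda(t)\le C(\log t)^2. \tag{2.9}
$$

*Proof.* Take $\beta=1$ in (2.6), and use $S(t)\ge S(t/2)$, (2.4) and Lemma 2.5. This gives (2.8). Since $\lambda(t/2)\ge m(t)/3$, we get $m(t)e^{\gamma m(t)/3}\le Ct^{1+\kappa}$, and (2.9) follows. ∎

### 2.5. The lower bound

It remains to bound $S(t)-S(t/2)$, which measures the shielding of the origin by other free spots. Let
$$
M(r,s):=\#\{y:|y|\le r,\ \tau(y)>s\}.
$$
A spot at distance $r$ has weight of order $r^{2-d}$. So we need $M$ to be small compared with $r^{d-2}$.

**Lemma 2.7.** *Assume that $\beta^2\kappa<1$. There are $\varepsilon,\delta>0$ such that, whenever $r\ge2$, $1\le u\le r^{1/d}$ and $s=ur^2\le t/2$,*
$$
\mathbf Q_\beta\bigl[M(r,s)>r^{d-2}u^{-\varepsilon}\bigr]\le C(1+m(s))u^{-\delta}.
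$$

*Proof.* Choose $q\in(1,2)$ and $0<\varepsilon<1/(20d)$ with
$$
q\beta^2\kappa(1+4\varepsilon)+\varepsilon<1. \tag{2.10}
$$
We may assume that $u\ge4$. Write $M=M(r,s)$ and
$$
\ell:=r^{d-2}u^{-\varepsilon},\qquad a:=ru^{-\varepsilon},\qquad b:=\sqrt s\,u^{\varepsilon},\qquad R:=s^{1/2+\varepsilon}.
$$

*Removing the conditioning.* Let $\mathbf P_\beta$ be the law with $N$ as under $\mathbf Q_\beta$, but with free paths. By (2.2), each conditioned path can be coupled with a free one so that, up to time $s$, they separate at rate at most $Cg(y)$ when they are at $y$. Form a reduced system by discarding all cars that start outside the ball of radius $R$, and deleting every other car just before its two paths separate. By Lemma 2.2(i), its value of $M$ is at least that of the $\mathbf Q_\beta$ system.

To pass from the reduced system to the $\mathbf P_\beta$ system, first cancel the deletions one by one, using the free paths. Each cancellation lowers $M$ by at most one. It has no effect unless that car is active in the $\mathbf P_\beta$ system at a separation time not exceeding $s$.

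The tilt makes $N$ stochastically smaller. So under $\mathbf P_\beta$, active cars spend expected time at most $\lambda(s)$ at any site before time $s$. The expected number of effective cancellations is thus at most
$$
C\lambda(s)\sum_{|y|\le2R}g(y)+CR^de^{-cR/\sqrt s}\le C(\log s)^2s^{(d-3)/2+d\varepsilon}\le Cr^{d-9/4}.
$$
The second term on the left counts cars that leave the ball of radius $2R$. We used (2.9) and $s\le r^{2+1/d}$.

Next restore the discarded cars. By (2.3), this lowers $M$ by at most $C\sum_{|x|>R}e^{-c|x|/\sqrt s}\le C$ in expectation. The total expected change is at most $Cr^{d-9/4}\le C\ell u^{-\varepsilon}$.

*Removing the tilt outside an annulus.* Let $\mathbf P'$ be the law with free paths in which only the sites with $a<|y|\le b$ are tilted. It is obtained from $\mathbf P_\beta$ by adding at most $C\varphi(y)$ cars in expectation at each other site $y$. By Lemma 2.2, this lowers $M$ in expectation by at most
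$$
Ca^2+C\sum_{|y|>b}|y|^{2-d}e^{-c|y|/\sqrt s}\le Cr^2\bigl(u^{-2\varepsilon}+ue^{-cu^\varepsilon}\bigr)\le C\ell u^{-\varepsilon}.
$$
Together with the first step, Markov's inequality gives
$$
\mathbf Q_\beta[M>\ell]\le\mathbf P'[M>\ell/2]+Cu^{-\varepsilon}.
$$

*Changing the measure in the annulus.* Let $D=d\mathbf P'/d\mathbf P$. Since $b^2/a^2=u^{1+4\varepsilon}$, Taylor expansion and Lemma 2.1(ii) give
$$
\mathbf E[D^q]\le Cu^{q(q-1)\beta^2\kappa(1+4\varepsilon)}.
$$
Moreover, $\mathbf P[M>\ell/2]\le Cr^d\rho(s)/\ell=Cm(s)u^{-1+\varepsilon}$. By Hölder's inequality,
$$
\mathbf P'[M>\ell/2]\le C\bigl(m(s)\,u^{q\beta^2\kappa(1+4\varepsilon)+\varepsilon-1}\bigr)^{(q-1)/q}.
$$
The exponent of $u$ is negative by (2.10), and the lemma follows. ∎

**Proposition 2.8.** *Assume that $\beta^2\kappa<1$. There is a nondecreasing function $\Phi:[0,\infty)\to[0,\infty)$ such that, for all large $t$,*
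$$
\rho(t)\ge t^{(2\beta-\beta^2)\kappa}\exp\Bigl(-\gamma\lambda(t/2)-C(1-\beta)\sqrt{\log t}-\Phi(m(t/2))\Bigr). \tag{2.11}
$$

*Proof.* We have $S(t)-S(t/2)\le CV$, where
$$
V:=\sum_y\varphi_t(y)\mathbf 1_{\{\tau(y)>t/2\}}.
$$
Let $r_0,u_0\ge2$. For the powers of two with $r\ge r_0$ and $r^2\le t/(2u_0)$, put
$$
s_r:=\min\{t/2,r^{2+1/d}\},\qquad u_r:=s_r/r^2.
$$
By Lemma 2.7 and (2.9), the probability that $M(r,s_r)>r^{d-2}u_r^{-\varepsilon}$ for one of these $r$ is at most
$$
Cr_0^{-\delta/(2d)}+C(1+m(t/2))u_0^{-\delta}.
$$
This is less than $1/8$ if $r_0$ and $K$ are large constants and $u_0=K(1+m(t/2))^{1/\delta}$. Outside this event, summation over dyadic shells shows that the sites with $|y|^2\le t/(8u_0)$ contribute at most
$$
Cr_0^2+C\sum_ru_r^{-\varepsilon}\le C
$$
to $V$.

At all other sites, $\varphi_t(y)\le Cu_0/t$. By (2.7) and Lemma 2.2(i), their contribution has $\mathbf Q_\beta$-mean at most $(1+t)\rho(t/2)+Cu_0$. Hence, with $\mathbf Q_\beta$-probability at least $3/4$,
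$$
S(t)-S(t/2)\le C(1+m(t/2))^C.
$$
By Lemma 2.5 and (2.4), each of the inequalities
$$
S(t/2)\le\gamma\lambda(t/2)+C,\qquad H\le-2\beta\kappa\log t+C\sqrt{\log t}
$$
also holds with probability at least $3/4$. All three hold with probability at least $1/4$. Restricting the expectation in (2.6) to this event gives (2.11). ∎

### 2.6. Proof of Theorem 1

*Proof of (1.4).* Let $\kappa<1$, and put
$$
k:=(1+\kappa)\log2,\qquad m_n:=m(2^n),\qquad z_n:=\gamma\lambda(2^n)-kn.
$$
For large $n$, (2.8) and (2.11) with $\beta=1$ give
$$
ce^{-z_n-\Phi(m_n)}\le m_{n+1}\le Ce^{-z_n}. \tag{2.12}
$$
Since $\rho$ is nonincreasing, we also have
$$
m_{n+1}\le2m_n,\qquad \frac\gamma2m_{n+1}-k\le z_{n+1}-z_n\le\gamma m_n-k. \tag{2.13}
$$

If $m_n\le2k/\gamma$, then the left inequality in (2.12) and $m_{n+1}\le2m_n$ imply $z_n\ge-C$. If $m_n>2k/\gamma$, then $z_n\ge z_{n-1}$ by (2.13). Thus $(z_n)$ is bounded below. By (2.12), $(m_n)$ is bounded above, and so $(z_n)$ has bounded increments.

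Suppose that $z_{n+1}$ exceeds a sufficiently large constant. Then $z_n$ is large too, so (2.12) gives $m_{n+1}\le k/\gamma$, and (2.13) gives $z_{n+2}\le z_{n+1}$. Thus $(z_n)$ is also bounded above. Now (2.12) shows that $(m_n)$ is bounded away from zero. Monotonicity of $\rho$ and $\lambda$ yields (1.4).

*The limit for $d\ge5$.* Put $\delta=1/20$, and let $s$ be of order $t^{1-\delta}$. Let $A_t(y)$ be the number of active cars at $y$ at time $t$, and set
$$
F:=\sum_yA_t(y)\bigl(\varphi_{2s}(y)-\varphi_s(y)\bigr).
$$
If the origin is filled during $(t+s,t+2s]$, then it is free at time $t$, and some car active at time $t$ first reaches it during that interval. By the Markov property,
$$
\rho(t+s)-\rho(t+2s)\le\rho(t)\,\mathbf E[F\mid\tau(0)>t].
$$
Lemma 2.1(iii) gives $\mathbf E[F]=s\rho(t)(\gamma+O(1/s))$. It also shows that Lemma 2.3 applies to $F$ with $\alpha=Cs^{1-d/2}$. Since $d\ge5$,
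$$
b:=\alpha t^{d/4}\le Cs\,t^{-9d/40}\le Cs\,t^{-1-2\delta}.
$$
Lemma 2.3 gives $\mathbf E[e^{(F-\mathbf E[F])/b}]\le C$. By Jensen's inequality,
$$
\mathbf E[F\mid\tau(0)>t]\le\mathbf E[F]+b\log(C/\rho(t)).
$$
Using $\rho(t)\ge c/t$, we conclude that
$$
\rho(t+s)-\rho(t+2s)\le\gamma s\rho(t)^2\bigl(1+O(t^{-\delta})\bigr). \tag{2.14}
$$

Apply (2.14) at $t$ and at $t-s$, and use (1.4). This shows that $\rho(t)$, $\rho(t+s)$ and $\rho(t+2s)$ agree up to factors $1+O(t^{-\delta})$. With $v=t+s$, it follows that
$$
\frac1{\rho(v+s)}-\frac1{\rho(v)}\le\gamma s\bigl(1+O(v^{-\delta})\bigr).
$$
Sum this along the sequence $v_{j+1}=v_j+\lfloor v_j^{1-\delta}\rfloor$. We get $1/\rho(t)\le\gamma t+Ct^{1-\delta}$, and therefore
$$
\rho(t)\ge G/t-Ct^{-1-\delta}.
$$
On the other hand, $\lambda(t)\le G\log t+C$ by (1.4). Together, these bounds imply
$$
\int_1^\infty|\rho(t)-G/t|\,dt<\infty.
$$
Hence, for every $h>1$, the integrals of $\rho$ over $[t/h,t]$ and over $[t,ht]$ tend to $G\log h$. By monotonicity, every limit point of $t\rho(t)$ lies between $G\log h/(h-1)$ and $Gh\log h/(h-1)$. Letting $h\downarrow1$ gives $t\rho(t)\to G$. ∎

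## 3. The frozen regime, proof of Theorem 2

Let $d=4$ and $\kappa\ge1$. The proof has two steps.

*Step 1.* The product formula bounds the conditional probability that the origin is free by roughly $e^{-H-\gamma\lambda(t)}$. We truncate this bound at one before averaging over the initial state. This gives the upper bound on $\lambda$.

*Step 2.* We apply Proposition 2.8 with $\beta$ just below $\kappa^{-1/2}$, at times at which $m$ is bounded. This gives the matching lower bound.

### 3.1. Step 1: The truncated product formula

Fix $\varepsilon\in(0,1/2)$. Let $s=(1-\varepsilon)t$ and $K:=\gamma\lambda(s)-(\log t)^{2/3}$. Lemma 2.5, with $\theta=-c(\log t)^{2/3}$ and $c$ small, gives
$$
\mathbf P[S(s)<K]\le Ce^{-c'(\log t)^{4/3}}\le t^{-2}
$$
for large $t$. Put $\beta=\kappa^{-1/2}\le1$. By (2.5) and $S(t)\ge S(s)$,
$$
\mathbf P[\tau(0)>t,\ S(s)\ge K\mid N]\le\min\{1,e^{-H-K}\}\le e^{-\beta(H+K)}.
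$$
Taking expectations and using (2.4), we get $\rho(t)\le Cte^{-\beta K}+t^{-2}$.

By (2.9), we have $\lambda(t)-\lambda(s)\le C\varepsilon\log t$ for large $t$, with $C$ independent of $\varepsilon$. As $\varepsilon$ is arbitrary,
$$
\rho(t)\le t^{1+o(1)}e^{-\beta\gamma\lambda(t)}+t^{-2}. \tag{3.1}
$$
Fix $h>0$. At times with $\gamma\lambda(t)\ge(2\sqrt\kappa+h)\log t$, the right side of (3.1) is at most $t^{-1-\beta h+o(1)}+t^{-2}$, which is integrable. So the total increase of $\lambda$ over all such times is finite. It follows that
$$
\limsup_{t\to\infty}\frac{\gamma\lambda(t)}{\log t}\le2\sqrt\kappa. \tag{3.2}
$$

### 3.2. Step 2: The lower bound at selected times

Fix $0<\beta<\kappa^{-1/2}$ and $h\in(0,1)$. By monotonicity of $\rho$ and (3.2),
$$
\sum_{n\ge1:\,2^n\le t}m(2^n)\le2\lambda(t)\le C\log t.
$$
Hence, for every large $t$, there is a power of two $t'\in[t^{1-h},t]$ with $m(t'/2)\le C/h$. At this time, $\rho(t')\le C/(ht')$, and the term $\Phi(m(t'/2))$ in (2.11) is bounded uniformly in $t$. Proposition 2.8, applied at $t'$, yields
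$$
\gamma\lambda(t)\ge\gamma\lambda(t'/2)\ge\bigl(1+(2\beta-\beta^2)\kappa-o(1)\bigr)(1-h)\log t.
$$
Let $t\to\infty$, then $h\downarrow0$, and finally $\beta\uparrow\kappa^{-1/2}$. We obtain
$$
\liminf_{t\to\infty}\frac{\gamma\lambda(t)}{\log t}\ge2\sqrt\kappa.
$$
Together with (3.2), this proves Theorem 2. ∎
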